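\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Openness for the Weyl problem]{A short proof of the openness for the Weyl problem in warped product space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the openness theorem of Li and Wang for the Weyl problem. The isometric embedding system is replaced by an equivalent elliptic system of second order, which is solved by the ordinary inverse function theorem. The equivalence comes from one application of Stokes' theorem. The argument is valid in every three dimensional Riemannian manifold.
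\end{abstract}

\maketitle

\section{Introduction}

The Weyl problem asks whether a metric of positive Gauss curvature on $\mathbb{S}^2$ is induced by an embedding in $\mathbb{R}^3$. Weyl \cite{W} proposed to attack it by the continuity method. It was solved by Lewy \cite{L} for analytic metrics, and by Nirenberg \cite{N} and by Alexandrov and Pogorelov, see \cite{P}, for smooth ones. Curved ambient spaces were studied by Pogorelov \cite{P} and Labourie \cite{La}, and later by Guan-Lu \cite{GL} and Lu \cite{Lu}.

Part of the interest in curved ambient spaces comes from general relativity, where quasi-local masses such as that of Brown and York \cite{BY} compare a surface with its isometric image in a reference space. Natural reference spaces are the warped products
\begin{equation}\label{metric}
ds^2=\frac{1}{f^2(r)}dr^2+r^2dS_2^2,
\end{equation}
which include the space forms and the Anti-de Sitter-Schwarzschild spaces. Li and Wang \cite[Theorem 1]{LW} established the openness step of the continuity method in these spaces. The purpose of this paper is to simplify the proof of their theorem. As in \cite{LW}, a surface is called strictly convex if its second fundamental form is definite.

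\begin{theo}\label{openness}
Let $(N,\bar g)$ be a three dimensional warped product space, or any other smooth Riemannian $3$-manifold. Let $g$ be a smooth metric on $\mathbb{S}^2$ which is induced by a smooth strictly convex embedding $\vec r:\mathbb{S}^2\to N$, and let $0<\alpha<1$. Then there is $\epsilon>0$ such that every smooth metric $\tilde g$ with
$$\|\tilde g-g\|_{C^{2,\alpha}(\mathbb{S}^2)}<\epsilon$$
is also induced by a smooth strictly convex embedding of $\mathbb{S}^2$ in $N$.
\end{theo}

The ambient space is fixed and one embedding $\vec r$ is chosen for $g$, so $\epsilon$ depends only on $g$ and $\alpha$. The statement for general $N$ is not new: Lu \cite[Theorem 5.2]{Lu} quotes it as a result of Li and Wang.

There are two difficulties. The first is to solve the linearized system without infinitesimal rigidity. In the 2016 version of \cite{LW}, to which our comparisons refer, the cokernel is identified with the solutions of a linearized Gauss-Codazzi system. These are shown to vanish by means of the rotational Killing fields, a maximum principle and a study of the zeros of the support function. The second difficulty is a loss of derivatives. In \cite{LW} it is overcome by Nirenberg's method, with a separate estimate for the normal component and a contraction argument for the expanded nonlinear terms. The Nash-Moser theorem is another way around this loss, see \cite{S} for a related problem.

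We treat both difficulties with one linear differential operator $P$ on symmetric $2$-tensors. Instead of $F^*\bar g=\tilde g$ we solve
\begin{equation}\label{idea}
P(F^*\bar g)=P\tilde g.
\end{equation}
No third derivative of $F$ occurs in \eqref{idea}, and the linearization is triangular with two Laplace type operators on the diagonal. Hence the inverse function theorem gives a solution, and elliptic regularity for the same system shows that it is smooth. Finally, $P$ is injective, so the solution is isometric. We never have to solve the linearized isometric system; its solvability comes out as a corollary.

Several ingredients are taken from earlier work. The removal of the normal component by a trace with respect to the second fundamental form is in \cite{LW}, and the relation with Cauchy-Riemann type equations is classical \cite{V,P,La}. The cancellation in Lemma \ref{order} is the one behind the Theorema Egregium, and it is also the basis of Nirenberg's method \cite{N}. G\"unther \cite{G} avoided a loss of derivatives in high codimension by applying an elliptic operator to the equation. Anderson \cite{A1,A2} obtained elliptic problems for immersions by prescribing the conformal class together with one scalar function. The statement of Lemma \ref{vanish} is a known form of Hopf's theorem on quadratic differentials \cite{H,ACT}, usually proved with isothermal coordinates, the similarity principle and a count of zeros. What we add is the reformulation \eqref{idea} and a direct proof of that lemma, which needs none of these three tools.

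Section 2 defines $P$. Section 3 proves that $P$ is injective and inverts the linearization of \eqref{idea}. Section 4 proves Theorem \ref{openness} and gives two corollaries.

\section{The induced metric and the operator $P$}

We write $\cdot$ for the ambient metric and $D$ for its connection. Choose the unit normal $\nu$ of $\vec r$ so that $h_{ij}=-D_i\vec r_j\cdot\nu$ is positive definite. Then $h$ is a metric on $\mathbb{S}^2$. By the Gauss-Bonnet theorem, its Gauss curvature $K_h$ has mean value $c>0$. Solve $\Delta_hw=K_h-c$ and put
$$\gamma=e^{2w}h.$$
The Gauss curvature of $\gamma$ is $K=ce^{-2w}>0$. From now on, the connection $\nabla$, the Laplacian $\Delta=\nabla^i\nabla_i$, the area form $dV$, and all traces, norms and adjoints are those of $\gamma$. The trace free part of a symmetric $2$-tensor $q$ is $q^\circ=q-\frac12(\tr q)\gamma$.

For a small section $\tau$ of $\vec r^{\,*}TN$, let
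$$F_\tau=\exp_{\vec r}\tau,\qquad G(\tau)=F_\tau^*\bar g,$$
so that $G(0)=g$. We identify $\tau$ with the pair $(u,\phi)$ of a $1$-form and a function given by
$$u_i=\tau\cdot\vec r_i,\qquad \phi=2e^{-2w}\,\tau\cdot\nu.$$
The first variation of the induced metric is $D_i\tau\cdot\vec r_j+D_j\tau\cdot\vec r_i$. By the Gauss formula, it equals
\begin{equation}\label{variation}
G'(0)\tau=Su+\phi\gamma,\qquad (Su)_{ij}=\nabla^g_iu_j+\nabla^g_ju_i,
\end{equation}
where $\nabla^g$ is the connection of $g$. Let $Lu=(Su)^\circ$. Since $\nabla^g-\nabla$ is a tensor, there is a smooth bundle map $A$, from $1$-forms to trace free symmetric tensors, such that
\begin{equation}\label{L}
\begin{split}
(Lu)_{ij}&=\nabla_iu_j+\nabla_ju_i-(\dv u)\gamma_{ij}+(Au)_{ij},\\
L^*T&=-2\dv T+A^*T.
\end{split}
\end{equation}
Here $T$ is symmetric and trace free, and $(\dv T)_j=\nabla^iT_{ij}$. The commutator $\nabla^i\nabla_ju_i-\nabla_j\nabla^iu_i$ has order zero, so
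\begin{equation}\label{LL}
L^*L=-2\Delta+\text{lower order terms}.
\end{equation}

Now define, for any symmetric $2$-tensor $q$,
$$Pq=(L^*q^\circ,\;Bq),\qquad Bq=\Delta\tr q-\nabla^i\nabla^jq_{ij}-\tfrac12\tr q.$$
For a function $\phi$ this gives
\begin{equation}\label{pure}
P(\phi\gamma)=(0,\;\Delta\phi-\phi).
\end{equation}

\begin{lemm}\label{order}
The operator $\Psi(\tau)=PG(\tau)$ has order two. That is, in local coordinates it is a smooth function of $x,\tau,\p\tau$ and $\p^2\tau$.
\end{lemm}

\begin{proof}
Write $F=F_\tau$, which is a smooth function of $x$ and $\tau(x)$. Then $G_{ij}=\bar g_{ab}(F)F^a_iF^b_j$, where lower indices on $F$ denote partial derivatives. As $L^*$ has order one, third derivatives of $F$ can come only from the leading part $(\gamma^{ij}\gamma^{kl}-\gamma^{ik}\gamma^{jl})\p_k\p_lG_{ij}$ of $BG$. Their contribution is
$$(\gamma^{ij}\gamma^{kl}-\gamma^{ik}\gamma^{jl})\,\bar g_{ab}(F)\,(F^a_{ikl}F^b_j+F^a_iF^b_{jkl}).$$
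The first factor is skew in $(i,l)$ and also in $(j,k)$. Hence both terms vanish.
\end{proof}

Through this local expression, $\Psi(\tau)$ is defined for all small $\tau\in C^{2,\alpha}$. Composition with a smooth function is a smooth operation on H\"older spaces, so $\Psi$ is a smooth map from a neighborhood of $0$ in $C^{2,\alpha}$ to $C^\alpha$.

We shall use two standard facts on elliptic systems.

\smallskip
\noindent (E1) Let $Q$ be a formally self-adjoint operator with smooth coefficients on a vector bundle over a closed manifold, whose principal part is a nonzero constant multiple of $\Delta$. Then $\ker Q$ is a finite dimensional space of smooth sections, and $Q$ is an isomorphism from $C^{2,\alpha}\cap(\ker Q)^\perp$ onto $C^{\alpha}\cap(\ker Q)^\perp$, where $\perp$ refers to $L^2$. See \cite[Appendix]{B}.

\smallskip
\noindent (E2) Let $\tau\in C^{2,\alpha}$ solve a system $\psi(x,\tau,\p\tau,\p^2\tau)=0$, with $\psi$ smooth and as many equations as unknowns. If the principal symbol of the linearization at $\tau$ is invertible at every nonzero covector, then $\tau$ is smooth. This is the usual consequence of the interior Schauder estimates \cite{DN}, applied to difference quotients; see also \cite[Chapter 6]{M}.

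\section{The linearized problem}

The following lemma is where the topology of the sphere enters, through the inequality $K>0$.

\begin{lemm}\label{vanish}
Let $T$ be a smooth trace free symmetric $2$-tensor on $(\mathbb{S}^2,\gamma)$. If $|\dv T|\leq C|T|$ for some constant $C$, then $T=0$.
\end{lemm}

\begin{proof}
Take a local oriented orthonormal frame $e_1,e_2$ with $\nabla e_1=\omega\otimes e_2$, so that $d\omega=-K\,dV$. Let $a=T_{11}=-T_{22}$ and $b=T_{12}$. The corresponding components of $\nabla T$ are the $1$-forms
$$\xi=da-2b\,\omega,\qquad \eta=db+2a\,\omega.$$
A change of frame acts on $(a,b)$ and on $(\xi,\eta)$ by the same rotation. Hence $\xi\wedge\eta$ and
$$s=a^2+b^2=\tfrac12|T|^2,\qquad \beta=a\eta-b\xi=a\,db-b\,da+2s\,\omega$$
are globally defined. From $\xi\wedge\eta=da\wedge db+ds\wedge\omega$ and $ds=2(a\xi+b\eta)$ we get
$$d\beta=2\,\xi\wedge\eta-2Ks\,dV,\qquad ds\wedge\beta=2s\,\xi\wedge\eta.$$
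Therefore, for any $\delta>0$,
\begin{equation}\label{stokes}
\frac12\,d\Big(\frac{\beta}{\delta+s}\Big)=\frac{\delta\,\xi\wedge\eta}{(\delta+s)^2}-\frac{Ks}{\delta+s}\,dV.
\end{equation}
In our frame $\dv T=(\xi_1+\eta_2,\;\eta_1-\xi_2)$, and so
$$4(\xi_1\eta_2-\xi_2\eta_1)\leq(\xi_1+\eta_2)^2+(\eta_1-\xi_2)^2\leq 2C^2s.$$
Integrating \eqref{stokes} and using Stokes' theorem, we obtain
$$\int_{\mathbb{S}^2}\frac{Ks}{\delta+s}\,dV\leq\frac{C^2}{2}\int_{\mathbb{S}^2}\frac{\delta s}{(\delta+s)^2}\,dV.$$
As $\delta\to0$, the integrand on the right tends to zero at every point and stays between $0$ and $1/4$. By dominated convergence, $\int_{\{s>0\}}K\,dV\leq0$. Since $K>0$, the open set $\{s>0\}$ is empty.
\end{proof}

\begin{lemm}\label{injective}
If $q$ is a smooth symmetric $2$-tensor and $Pq=0$, then $q=0$.
\end{lemm}

\begin{proof}
By \eqref{L} we have $2\dv q^\circ=A^*q^\circ$, so $q^\circ=0$ by Lemma \ref{vanish}. Thus $q=\phi\gamma$, and \eqref{pure} gives $\Delta\phi=\phi$. Multiplying by $\phi$ and integrating, we find $\phi=0$.
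\end{proof}

Let $Z=\ker L^*L$. Integration by parts shows that $Z=\ker L$. Define the Banach spaces
$$X=\{(u,\phi)\in C^{2,\alpha}:u\perp Z\},\qquad Y=\{(v,\chi)\in C^{\alpha}:v\perp Z\}.$$
For every trace free symmetric $T$ of class $C^1$, the form $L^*T$ is orthogonal to $Z$. Hence $Pq\in Y$ for smooth $q$. For the same reason $\Psi$ takes values in $Y$, since its first component is $L^*G(\tau)^\circ$ and $G(\tau)\in C^{1,\alpha}$.

\begin{prop}\label{linear}
The operator $\Psi'(0)$ is elliptic, and it is an isomorphism from $X$ onto $Y$.
\end{prop}

\begin{proof}
By \eqref{variation} and \eqref{pure},
$$\Psi'(0)(u,\phi)=\big(L^*Lu,\;\;BSu+\Delta\phi-\phi\big).$$
The operator $BS$ has order at most two, because $\Psi$ has order two. By \eqref{LL}, the principal symbol at a covector $\zeta$ is, up to sign,
$$\begin{pmatrix}-2|\zeta|^2I&0\\ \ast&|\zeta|^2\end{pmatrix},$$
which is invertible for $\zeta\neq0$. Given $(v,\chi)\in Y$, (E1) provides a unique $u\in C^{2,\alpha}$ with $u\perp Z$ and $L^*Lu=v$. Since $\Delta-1$ has no kernel, (E1) then provides a unique $\phi\in C^{2,\alpha}$ with $\Delta\phi-\phi=\chi-BSu$. So the bounded map $\Psi'(0):X\to Y$ is bijective.
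\end{proof}

\section{The openness}

\noindent{\bf Proof of Theorem \ref{openness}.}
Choose a neighborhood $U$ of $0$ in $X$ such that, for $\tau\in U$, the map $F_\tau$ is a strictly convex embedding and the linearization of $\Psi$ at $\tau$ is elliptic. This is possible because these conditions hold at $\tau=0$ and are open in the $C^2$ topology.

By Proposition \ref{linear} and the inverse function theorem, $\Psi(U)$ contains a neighborhood of $\Psi(0)=Pg$ in $Y$. Since $P$ is linear of order two,
$$\|P\tilde g-Pg\|_{C^\alpha}\leq C\|\tilde g-g\|_{C^{2,\alpha}}.$$
Thus, if $\epsilon$ is small enough, there is $\tau\in U$ with
$$\Psi(\tau)=P\tilde g.$$
The right hand side is smooth, so $\tau$ is smooth by (E2). The equation now reads $P(G(\tau)-\tilde g)=0$, and Lemma \ref{injective} yields $F_\tau^*\bar g=\tilde g$. \qed

\medskip

The solvability of the linearized isometric system, which is the starting point in \cite{LW}, follows in the same way.

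\begin{coro}
For every smooth symmetric $2$-tensor $q$ there is a smooth vector field $\tau$ along $\vec r$ such that $D_i\tau\cdot\vec r_j+D_j\tau\cdot\vec r_i=q_{ij}$.
\end{coro}

\begin{proof}
Solve $\Psi'(0)\tau=Pq$ by Proposition \ref{linear}. Then $\tau$ is smooth by (E2), and $G'(0)\tau=q$ by Lemma \ref{injective}.
\end{proof}

The proof of Theorem \ref{openness} used only that $P\tilde g-Pg$ is small in $C^\alpha$. This allows a weaker hypothesis, in which second derivatives of $\tilde g$ enter only through its Gauss curvature $K_{\tilde g}$.

\begin{coro}
There are $\epsilon,C>0$ with the following property. If $\tilde g$ is a smooth metric and
$$\mu:=\|\tilde g-g\|_{C^{1,\alpha}}+\|K_{\tilde g}-K_g\|_{C^\alpha}<\epsilon,$$
then $\tilde g$ is induced by a smooth strictly convex embedding $F_\tau$ with $\|\tau\|_{C^{2,\alpha}}\leq C\mu$.
\end{coro}

\begin{proof}
In local coordinates, the only second order terms of $Pq$ are
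$$(\det\gamma)^{-1}\big(\p_2\p_2q_{11}-2\p_1\p_2q_{12}+\p_1\p_1q_{22}\big).$$
When $q$ is a metric, the expression in the last parentheses equals $-2K_q\det q$ plus a smooth function of $q$ and $\p q$. Hence $\|P\tilde g-Pg\|_{C^\alpha}\leq C\mu$ for small $\mu$, and the proof of Theorem \ref{openness} applies. The estimate holds because the local inverse of $\Psi$ is Lipschitz near $Pg$.
\end{proof}

\end{document}
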